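\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\usepackage[createShortEnv,conf={end,link to proof,restate}]{proof-at-the-end}

\renewcommand{\paragraph}[1]{\medskip\noindent\emph{#1}}
\newcommand{\hr}{\textsf{HR}}
\newcommand{\mso}{\textsf{MSO}}
\newcommand{\cmso}{\textsf{CMSO}}
\newcommand{\rt}{\mathsf{rt}}
\newcommand{\fut}{\mathsf{fut}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\etw}{\mathrm{etw}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title{A Short Proof of the Characterization of\\ Tree-Verifiable Graph Languages}
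\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree-verifiable grammars are a syntactic fragment of hyperedge-replacement
(\hr) grammars. Chimes, Iosif and Zuleger proved that they generate exactly
the sets of graphs that are definable in Counting Monadic Second Order Logic
(\cmso) and have bounded embeddable tree-width. In this paper, we give a short
proof of their theorem. We regard a vertex of a generated graph as the tree
formed by its copies in the rules of a derivation, and show that the side
conditions of the grammar select exactly one copy in each such tree. A parse
tree is therefore an embeddable tree decomposition of the graph it generates,
and a formula can guess it and check its value by a reachability test.
Conversely, an embeddable tree decomposition becomes a parse tree once its
nodes are labelled with congruence classes. The only external result we need
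is Courcelle's theorem that \cmso-definable sets are recognizable, which the
original proof uses as well.
\end{abstract}

\section{Introduction}

For words and ranked trees, grammars and logic agree: regular grammars
generate exactly the languages definable in Monadic Second Order Logic (\mso).
For graphs, the standard counterparts of these formalisms are
hyperedge-replacement (\hr) grammars and \mso\ with modulo counting (\cmso),
and their expressive powers are incomparable. The languages that have both
kinds of description are of particular interest, because inclusion between
them is decidable~\cite{Cou90}. Already for words, however, one cannot decide
whether a context-free grammar generates a definable language~\cite{Gre68}.
One therefore looks for syntactic conditions on grammars that guarantee
definability, and for a description of the languages that meet them.

The first such conditions define the \emph{regular graph grammars} of
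Courcelle~\cite{Cou91}. Chimes, Iosif and Zuleger~\cite{CIZ24} introduced the
more expressive \emph{tree-verifiable grammars}. In these grammars, every
nonterminal designates one of its vertices as its \emph{root} and some others
as \emph{future roots}. A rule either composes nonterminals in parallel or
creates a single edge, which connects the root of the rule to the roots of its
nonterminals. The main result of~\cite{CIZ24} is that a language is
tree-verifiable if and only if it is \cmso-definable and has bounded
\emph{embeddable tree-width}. This parameter is the least width of a tree
decomposition whose tree is a spanning tree of the incidence graph, with each
vertex and each edge covered by its own bag.

The proof in~\cite{CIZ24} is long. It normalizes the grammar, builds a formula
with an invariant for every nonterminal, and verifies the formula by two
inductions. A further induction bounds the width. The converse is obtained by
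building a grammar for all graphs of a given width and then refining it with a
congruence.

\paragraph{Our contributions.}
We prove the same theorem (Corollary~\ref{cor:main}) by translating directly
between parse trees and embeddable tree decompositions. In a parse tree, the
copies of one vertex of the generated graph form a tree, which we call a
\emph{wire}. The conditions on future roots amount to one local rule: a copy
that is still waiting to become a root passes this obligation to exactly one
of its children. Following the obligation down a wire shows that every vertex
becomes a root exactly once (Lemma~\ref{lem:home}). The nodes of the parse
tree are thus the vertices and edges of the generated graph. The bound on the
width follows at once, and so does definability, because all that remains to
be checked is that certain copies lie on the same wire. For the converse, we
put a rule on each node of a given decomposition and use wires again to
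compute the value of the resulting tree. Neither direction needs a normal form
for grammars, or an invariant relating subderivations to formul{\ae} or to
decompositions of graphs with sources.

\paragraph{Related work.}
The closest work is~\cite{CIZ24}, which contains the only earlier proof of the
theorem that we know. We keep several of its ideas: labelling edges with
rules, tracking equal vertices along a spanning tree, using nonterminals that
record a congruence class, a root and future roots, and shortening parallel
compositions by periodicity. The fact stated in Lemma~\ref{lem:home} is
implicit in the inductions of~\cite{CIZ24}. What is new here is its direct
proof and the reduction of the rest of the argument to it.
Section~\ref{sec:comparison} gives a detailed comparison.

Proving definability by recovering a derivation tree inside the generated
graph is Courcelle's method~\cite{Cou91}. Describing that graph by gluing the
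right-hand sides of all rules at once is also standard, see
e.g.~\cite{CE95}. Parse trees in which consecutive parallel compositions are
merged appear in~\cite{Cou91,BBIZ24}. Iosif, Rogalewicz and
Simacek~\cite{IRS13} track variables through unfolding trees in order to
translate a fragment of Separation Logic into \mso. Their establishment
condition is the precursor of future roots.

Boja\'nczyk and Pilipczuk~\cite{BP16} proved that recognizable sets of bounded
tree-width are \cmso-definable, and Iosif and Zuleger~\cite{IZ26} built on
this to characterize the definable \hr\ languages. We use neither result.
Bozga, Iosif and Zuleger~\cite{BIZ25,BIZ26} construct finite algebras from
regular grammars for trees and for graphs of tree-width two. This reproves the
results of~\cite{CIZ24} on trees, but not the theorem considered here.

\section{Preliminaries}

We write $[i,j]$ for $\{i,i+1,\ldots,j\}$ and $\uplus$ for a union of pairwise
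disjoint sets. Trees are finite and rooted, and every node counts as one of
its own descendants. Our terminology for graphs follows~\cite{CIZ24}.

\paragraph{Graphs.}
Fix a finite alphabet $\mathbb{A}$ of labels $a$ with arities $\#a\geq1$. A
\emph{concrete graph (c-graph) of type $n\geq0$} is a tuple
$G=\langle V_G,E_G,\lambda_G,\upsilon_G,\xi_G\rangle$. Here $V_G$ and $E_G$
are disjoint finite sets of vertices and edges. An edge $e$ has a label
$\lambda_G(e)$ and is \emph{attached} to a sequence $\upsilon_G(e)$ of
$\#\lambda_G(e)$ vertices, which need not be distinct. The injective map
$\xi_G:[1,n]\to V_G$ lists the \emph{sources}, and the other vertices are
\emph{internal}. A \emph{graph} is a c-graph up to isomorphism, and a
\emph{language} is a set of graphs. Forgetting the sources of $G$ gives a
graph $\widehat{G}$ of type $0$.

\paragraph{Graph Operations and Grammars.}
Let $H$ be a c-graph that has, besides \emph{terminal} edges labelled from
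$\mathbb{A}$, some \emph{nonterminal} edges $f_1,\ldots,f_m$. Let $G_i$ be a
graph whose type is the arity of $f_i$. The \emph{substitution}
$H[f_1/G_1,\ldots,f_m/G_m]$ takes the disjoint union of $H,G_1,\ldots,G_m$,
deletes the edges $f_i$, and merges $\xi_{G_i}(j)$ with $\upsilon_H(f_i)_j$,
for all $i$ and $j$. Its sources are those of $H$. The \emph{parallel
composition} $G_1\parallel\cdots\parallel G_m$ of graphs of type $n$ is the
case where $H$ consists of $n$ sources and $m$ nonterminal edges, each
attached to $\langle\xi_H(1),\ldots,\xi_H(n)\rangle$. It is associative and
commutative. Its unit $\overline{\mathbf{1}}_n$, obtained for $m=0$, has $n$
sources and nothing else.

A \emph{grammar} $\Gamma$ has a finite set $\cU$ of \emph{nonterminals} $u$
with arities $\#u\geq1$, finitely many \emph{axioms} $\to u$, and finitely
many \emph{rules} $u\to H$. In a rule, $H$ has type $\#u$ and its nonterminal
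edges are labelled from $\cU$. We call $u$ the \emph{head} of the rule. If $H$
describes a parallel composition, we write the rule as
$u\to u_1\parallel\cdots\parallel u_m$, and $w^q$ abbreviates $q$ parallel
copies of $w$. The languages $\cL_\Gamma(u)$ are the least sets such that, for
each rule $u\to H$ whose nonterminal edges $f_i$ have labels $u_i$, we have
$H[f_1/G_1,\ldots,f_m/G_m]\in\cL_\Gamma(u)$ whenever $G_i\in\cL_\Gamma(u_i)$
for all $i$. The language $\cL(\Gamma)$ consists of the graphs $\widehat{G}$
such that $G\in\cL_\Gamma(u)$ for some axiom $\to u$.

\paragraph{Monadic Second Order Logic with Counting.}
Formul{\ae} of \cmso\ are interpreted in graphs $G$ of type $0$. They use
boolean connectives and quantifiers over elements and subsets of
$V_G\cup E_G$. The atoms are $x=y$, $X(x)$,
$\mathsf{edg}_a(e,x_1,\ldots,x_{\#a})$ and $\mathsf{card}_{q,p}(X)$. The third
says that $e$ is an edge labelled $a$ and attached to $x_1,\ldots,x_{\#a}$.
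The fourth says that $X$ has $\ell q+p$ elements, for some
$\ell\in\mathbb{N}$. The formul{\ae} without such counting atoms form \mso. A
language is \emph{\cmso-definable} if it is the set of models of a sentence.

\paragraph{Recognizable Sets of Graphs.}
A \emph{congruence} is an equivalence $\cong$ on graphs that relates only
graphs of equal type and such that $G_i\cong G'_i$ for all $i$ implies
$H[f_1/G_1,\ldots,f_m/G_m]\cong H[f_1/G'_1,\ldots,f_m/G'_m]$. Substitutions
then act on congruence classes. A language is \emph{recognizable} if it is a
union of classes of a congruence that has finitely many classes of each type.

\begin{theorem}[{Courcelle~\cite[Theorem 4.4]{Cou90}}]\label{thm:courcelle}
Every \cmso-definable language of graphs is recognizable.
\end{theorem}

\section{Terms and Wires}

This section describes the result of nested substitutions without recursion.
We use the description in both directions of the main theorem.

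\begin{definition}\label{def:term}
A \emph{term} is a tree $T$ in which each node $t$ carries a c-graph $H_t$.
The nonterminal edges of $H_t$ are indexed by the children of $t$, and the
edge $f_s$ of a child $s$ has the type of $H_s$ as its arity. The \emph{value}
$\val(t)$ is obtained from $H_t$ by substituting $\val(s)$ for each $f_s$. We
write $\val(T)$ for the value of the root, with its sources forgotten.

A \emph{port} of a node $t$ is a pair $(t,x)$, where $x$ is a vertex of $H_t$.
For each child $s$ of $t$ and each source index $j$ of $H_s$, we \emph{link}
the ports
\[
(s,\xi_{H_s}(j))\quad\text{and}\quad(t,\upsilon_{H_t}(f_s)_j),
\]
and call the first a \emph{child} of the second. Since sources are distinct, a
port has at most one parent. The ports thus form a forest, whose trees we call
\emph{wires}.
\end{definition}

\begin{lemmaE}\label{lem:wires}
The vertices of $\val(T)$ are the wires of $T$, and its edges are the terminal
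edges of the graphs $H_t$. An edge of $H_t$ attached to $x_1,\ldots,x_n$ keeps
its label and is attached in $\val(T)$ to the wires of
$(t,x_1),\ldots,(t,x_n)$.
\end{lemmaE}
\begin{proofE}
Taken together, the substitutions that evaluate $T$ form the disjoint union of
the graphs $H_t$, delete the nonterminal edges, and merge the two ends of each
link. Two ports therefore give the same vertex exactly when they are connected
by links.
\end{proofE}

\section{Tree-Verifiable Graph Grammars}

In this section, we recall the two notions introduced in~\cite{CIZ24} and
prove the theorem that relates them. We begin with the grammars.

\begin{definition}[\cite{CIZ24}]\label{def:tv}
A grammar is \emph{tree-verifiable} if one can choose a set $\cW\subseteq\cU$
and, for each $u\in\cU$, a \emph{root} $\rt(u)\in[1,\#u]$ and a set of
\emph{future roots} $\fut(u)\subseteq[1,\#u]\setminus\{\rt(u)\}$, so that each
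rule has one of the following forms. Here $w,w_i\in\cW$ and
$u,u_i\in\cU\setminus\cW$.
\begin{compactenum}[A.]
\item $w\to H$, where $H$ has exactly one terminal edge and has nonterminal
  edges $f_1,\ldots,f_m$ labelled $u_1,\ldots,u_m$. The $m+1$ vertices
  $\xi_H(\rt(w))$ and $\upsilon_H(f_i)_{\rt(u_i)}$ are distinct and attached
  to the terminal edge. Moreover, $(i,j)\mapsto\upsilon_H(f_i)_j$ is a
  bijection from the pairs with $i\in[1,m]$ and
  $j\in\{\rt(u_i)\}\cup\fut(u_i)$ onto
  \[
  \{x\in V_H\mid x\text{ is internal}\}\cup\{\xi_H(j)\mid j\in\fut(w)\}.
  \]
\item $u\to u\parallel w^q$, where $q\in\mathbb{N}$, $\rt(w)=\rt(u)$ and
  $\fut(w)=\emptyset$.
\item $u\to w_1\parallel\cdots\parallel w_m$, where $m\geq0$,
  $\rt(w_i)=\rt(u)$ for all $i$, and $\fut(u)=\biguplus_i\fut(w_i)$.
\end{compactenum}
Each axiom $\to u$ must satisfy $u\notin\cW$ and
$\{\rt(u)\}\cup\fut(u)=[1,\#u]$. The languages $\cL(\Gamma)$ of such grammars
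are also called \emph{tree-verifiable}.
\end{definition}

In~\cite{CIZ24}, the bijection in~A is written as a partition of the displayed
set among the nonterminal edges. Our wording makes explicit that a vertex may
not fill two root or future-root positions of the same edge. The original
proof relies on this reading, and the theorem is false without it
(Example~\ref{ex:repeat}). Repetitions involving other positions are allowed.

\begin{example}\label{ex:cycle}
We write a right-hand side as the list of its edges, with $j$ for the $j$-th
source and $x$ for an internal vertex. The directed cycles of length at least
two are generated by
\begin{gather*}
\to s,\qquad s\to w\parallel y,\qquad u\to w,\qquad
z\to\overline{\mathbf{1}}_1,\\
y\to a(2,1),\qquad w\to a(1,x)\,u(x,2),\qquad w\to a(1,2)\,z(2).
\end{gather*}
Here $\cW=\{w,y\}$, all roots are $1$, $\fut(s)=\fut(u)=\fut(w)=\{2\}$ and
$\fut(y)=\fut(z)=\emptyset$. The second source of $s$ is passed along the path
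built by $w$, until it becomes the root of $z$.
\end{example}

Fix a tree-verifiable grammar $\Gamma$. A derivation from $u\notin\cW$
rewrites $u$ by some rules of form~B and then by one rule of form~C. We treat
these steps as one. An \emph{expansion} of $u$ is a rule
$u\to w_1\parallel\cdots\parallel w_m$ whose right-hand side consists, up to
order, of the right-hand side of one rule of form~C with head $u$ and of any
number of blocks $w^q$ taken from rules $u\to u\parallel w^q$. Every expansion
satisfies the side conditions of~C.

\begin{definition}\label{def:parse}
A \emph{parse tree} of $\Gamma$ is a term together with a nonterminal $N(t)$
for each node $t$, such that each edge $f_s$ is labelled $N(s)$, the
nonterminal of the root is an axiom, and each $N(t)\to H_t$ is either
\begin{compactitem}
\item a rule of $\Gamma$ of form~A, in which case $t$ is an \emph{edge node},
  or
\item an expansion, in which case $t$ is a \emph{vertex node}.
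\end{compactitem}
The \emph{home port} of a vertex node $t$ is $(t,\xi_{H_t}(\rt(N(t))))$.
\end{definition}

Because parallel composition is associative and commutative, $\cL(\Gamma)$ is
the set of values of parse trees. The two kinds of nodes alternate, and the
root is a vertex node. For each rule $\rho$ of form~A, we fix positions
$p_0(\rho),\ldots,p_m(\rho)$ at which its terminal edge is attached to
$\xi_H(\rt(w))$, $\upsilon_H(f_1)_{\rt(u_1)}$, \ldots,
$\upsilon_H(f_m)_{\rt(u_m)}$, respectively. The $i$-th child of an edge node
is the child that corresponds to $f_i$. The following lemma is the core of the
proof.

\begin{lemmaE}\label{lem:home}
Let $T$ be a parse tree and $G=\val(T)$.
\begin{compactenum}
\item Every wire contains exactly one home port. We may therefore identify the
  vertex nodes of $T$ with the vertices of $G$, and the edge nodes with the
  edges of $G$.
\item If an edge $e$ carries the rule $\rho$, then its parent in $T$ is
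  $\upsilon_G(e)_{p_0(\rho)}$ and its $i$-th child is
  $\upsilon_G(e)_{p_i(\rho)}$.
\end{compactenum}
\end{lemmaE}
\begin{proofE}
(1) Call a port $(t,x)$ \emph{pending} if $x$ is internal in $H_t$ or is a
source whose index lies in $\fut(N(t))$. Call a port \emph{marked} if it is
pending or a home port; no port is both. The side conditions of the rules say
that
\begin{center}
\emph{a pending port has exactly one marked child, and every other port has
none.}
\end{center}
At an edge node, this is the bijection in~A. At a vertex node, it is the
equation $\fut(u)=\biguplus_i\fut(w_i)$ in~C.

The top port of a wire is either an internal vertex of some $H_t$ or a port of
the root of $T$. It is marked in the first case by definition, and in the
second by the condition on axioms. Start there, and move to the marked child
as long as the current port is pending. This path ends at a home port. The
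parent of a marked port is pending, so every marked port of the wire lies on
the path. Hence the wire has no other home port. The identifications now
follow from Lemma~\ref{lem:wires}, since each edge node contributes one
terminal edge and vertex nodes contribute none.

(2) The port of $e$ at position $p_0(\rho)$ of its terminal edge is a child of
the home port of the parent of $e$, because all nonterminals of an expansion
have the same root. For $i\geq1$, the port at position $p_i(\rho)$ is the
parent of the home port of the $i$-th child of $e$.
\end{proofE}

By Lemma~\ref{lem:home}, a parse tree is determined by a labelling of its
value with finitely many labels. A formula can guess this labelling.

\begin{theoremE}\label{thm:definable}
Every tree-verifiable language is \cmso-definable.
\end{theoremE}
\begin{proofE}
Let $\Gamma$ be tree-verifiable and $G$ be a c-graph of type $0$. A
\emph{labelling} of $G$ gives each vertex a nonterminal from
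$\cU\setminus\cW$, and each edge $e$ a rule $\rho$ of form~A whose terminal
edge is labelled $\lambda_G(e)$. We declare $\upsilon_G(e)_{p_0(\rho)}$ to be
the parent of $e$ and $\upsilon_G(e)_{p_i(\rho)}$ to be its $i$-th child.
Consider the following conditions.
\begin{compactenum}[(a)]
\item One vertex $r$ is not a child, every other vertex is the $i$-th child of
  $e$ for exactly one pair $(e,i)$, and all vertices and edges are descendants
  of $r$.
\item The label of $r$ is an axiom, and the $i$-th child of an edge has the
  label of $f_i$ in the rule of that edge.
\item At each vertex, with label $u$ say, the heads of the rules at its
  children form the right-hand side of an expansion of $u$.
\end{compactenum}
They say that the labelling describes a parse tree $T$ with node set
$V_G\cup E_G$. The last condition refers to this tree.
\begin{compactenum}[(a)]
\item[(d)] For each edge $e$ and position $j$, the port of $e$ at position $j$
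  of its terminal edge lies on the same wire as the home port of
  $\upsilon_G(e)_j$.
\end{compactenum}
If $G$ is the value of a parse tree, then this tree gives a labelling that
satisfies (a)--(d), by Lemmas~\ref{lem:wires} and~\ref{lem:home}. Conversely,
assume (a)--(d). Send each vertex of $G$ to the wire of its home port, and
each edge $e$ to the terminal edge of $H_e$. By Lemma~\ref{lem:home}(1), this
is a bijection from $G$ to $\val(T)$. It preserves edge labels, and by~(d) it
preserves attachments. So $G\in\cL(\Gamma)$ if and only if some labelling
satisfies (a)--(d).

It remains to express this in \cmso. A labelling is a partition of
$V_G\cup E_G$ into a fixed number of sets. The parent and $i$-th child
relations are first-order definable from these sets, so (a) and (b) are \mso\
conditions. Condition (c) holds at a vertex labelled $u$ exactly when, for
some rule $u\to w_1\parallel\cdots\parallel w_m$ of form~C, there are distinct
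children with heads $w_1,\ldots,w_m$, and the remaining children can be split
into sets $X_\sigma$, one for each rule $\sigma=(u\to u\parallel w^q)$, such
that all members of $X_\sigma$ have head $w$ and
$\mathsf{card}_{q,0}(X_\sigma)$ holds.

For (d), let $K$ bound the arities of the nonterminals and the numbers of
vertices in the rules. Number the vertices of each $H_t$ within $[1,K]$, in a
way that depends only on the label of $t$. Whether $(s,i)$ is a child of
$(t,j)$ is determined by the labels of $s$ and $t$ and by the child relations.
It is thus expressed by a first-order formula $\mathsf{link}_{i,j}(s,t)$. Two
ports $(x,g)$ and $(y,h)$ lie on the same wire if and only if
\[
\forall X_1,\ldots,X_K.\
\Big(\bigwedge_{i,j}\forall s,t.\ \mathsf{link}_{i,j}(s,t)\to
\big(X_i(s)\leftrightarrow X_j(t)\big)\Big)
\to\big(X_g(x)\leftrightarrow X_h(y)\big).
\]
The numbers of the two ports in (d) are determined by $j$ and the labels of
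$e$ and $\upsilon_G(e)_j$. Hence (d) is an \mso\ condition.
\end{proofE}

We turn to the width parameter. In~\cite{CIZ24}, the nodes of a decomposition
are matched with vertices and edges by two bijections. We take these
bijections to be identities.

\begin{definition}[\cite{CIZ24}]\label{def:etw}
An \emph{embeddable tree decomposition} of a c-graph $G$ is a tree $T$ with
node set $V_G\cup E_G$, together with a \emph{bag} $\beta(t)\subseteq V_G$ for
each node $t$, such that:
\begin{compactenum}
\item the root is a vertex, and of any two adjacent nodes, one is an edge and
  the other is a vertex attached to it;
\item $v\in\beta(v)$ for each vertex $v$, and $\beta(e)$ contains the vertices
  attached to $e$, for each edge $e$;
\item for each vertex $x$, the nodes whose bags contain $x$ are connected in
  $T$.
\end{compactenum}
Its \emph{width} is the largest size of a bag minus one. The \emph{embeddable
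tree-width} $\etw(G)$ is the least such width, or $\infty$ if $G$ has no such
decomposition. A language has \emph{bounded embeddable tree-width} if some
integer bounds $\etw(G)$ for all its members.
\end{definition}

\begin{propositionE}\label{prop:bounded}
Every tree-verifiable language has bounded embeddable tree-width.
\end{propositionE}
\begin{proofE}
Let $T$ be a parse tree with value $G$. By Lemma~\ref{lem:home}, its nodes are
the vertices and edges of $G$, and condition~1 of Definition~\ref{def:etw}
holds. Let $\beta(t)$ be the set of wires that contain a port of $t$.
Condition~2 holds because a vertex is the wire of its home port, and an edge
is attached to wires of its own ports. Condition~3 holds because wires are
connected and links join ports of adjacent nodes. Finally, $\beta(t)$ has at
most as many elements as $H_t$ has vertices. This number is bounded by the
arities of the nonterminals and the sizes of the rules.
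\end{proofE}

For the converse, we take all small rules that agree with a congruence, and
show that each decomposition of a graph in the language can be made into a
parse tree.

\begin{theoremE}\label{thm:complete}
Every recognizable language of type $0$ and of bounded embeddable tree-width
is tree-verifiable.
\end{theoremE}
\begin{proofE}
Let $\cong$ recognize $\cL$. Choose $k\geq1$ such that $\etw(G)<k$ for all
$G\in\cL$, and let $\alpha\geq1$ bound the arities in $\mathbb{A}$. The
classes of each type form a finite commutative monoid under $\parallel$. So
there is $q\geq1$ such that $b^{2q}=b^q$ for all classes $b$ of type at most
$k$; the factorial of the number of these classes will do.

\paragraph{The grammar.}
For each $n\in[1,k]$, class $c$ of type $n$, index $r\in[1,n]$ and set
$F\subseteq[1,n]\setminus\{r\}$, take two nonterminals $u_{c,r,F}\notin\cW$
and $w_{c,r,F}\in\cW$. Both have arity $n$, root $r$, future roots $F$ and
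\emph{class} $c$. Call a rule \emph{consistent} if its right-hand side,
evaluated on the classes of its nonterminals, gives the class of its head. Let
$\Gamma$ contain all consistent rules
\begin{compactitem}
\item of form~A, with at most $\alpha k$ vertices and with no nonterminal edge
  repeating a vertex,
\item of form~B, with exponent $q$,
\item of form~C, in which every nonterminal occurs fewer than $2q$ times.
\end{compactitem}
There are finitely many up to isomorphism, since a rule of form~A has fewer
than $\alpha$ nonterminal edges. The axioms are the $u_{c,r,F}$ such that
$\{r\}\cup F=[1,n]$ and $\widehat{G}\in\cL$ for some $G\in c$. Forgetting
sources is a substitution, so the last condition then holds for all $G\in c$.
By consistency, a nonterminal generates only graphs in its class. Hence
$\cL(\Gamma)\subseteq\cL$.

Every consistent rule of form~C, however long, is an expansion. Indeed, if it
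is not in $\Gamma$, then some $w$ occurs in it at least $2q$ times. This
forces $\fut(w)=\emptyset$, because the sets of future roots are disjoint. Let
$b$ be the class of $w$, and write the class of the head $u$ as
$c=b^{2q}\parallel d$. Then $c=c\parallel b^q$, so $u\to u\parallel w^q$ is in
$\Gamma$. Also $c=b^q\parallel d$, so deleting $q$ copies of $w$ leaves a
consistent rule of form~C. We repeat this until the rule is in $\Gamma$.

\paragraph{From a decomposition to a term.}
Let $G\in\cL$, and let $(T,\beta)$ be an embeddable tree decomposition of $G$
with bags of size at most $k$. Order $V_G$ linearly, so that bags can be used
as sequences. Since $x\in\beta(x)$, connectedness gives:
\begin{center}
$(\dagger)$\quad if $x\in\beta(t)$, then $x$ lies in every bag on the path of
$T$ from $t$ to $x$.
\end{center}
We make $T$ into a term as follows.
\begin{compactitem}
\item For a vertex $v$, the graph $H_v$ is the parallel composition with
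  sources $\beta(v)$ and one nonterminal edge for each child of $v$.
\item For an edge $e$ with parent $v_0$ and children $v_1,\ldots,v_m$, the
  graph $H_e$ has vertices $\beta(v_0)\cup\cdots\cup\beta(v_m)$ and sources
  $\beta(v_0)$. Its terminal edge is $e$, and for $i\in[1,m]$ it has a
  nonterminal edge $f_i$ attached to $\beta(v_i)$.
\end{compactitem}
The vertices attached to $e$ do belong to $H_e$: each lies in $\beta(e)$ and
hence, by $(\dagger)$, in the bag of a neighbour of $e$.

Linked ports name the same vertex of $G$. Moreover, if $v$ and $e$ are
adjacent in $T$ and $x\in\beta(v)$, then $(v,x)$ and $(e,x)$ are linked. So
each port $(e,x)$ is linked to some port $(v,x)$, and by $(\dagger)$ each port
$(v,x)$ is connected to $(x,x)$. The ports that name $x$ therefore form
exactly one wire, and $\val(T)=G$ by Lemma~\ref{lem:wires}.

\paragraph{The term is a parse tree.}
Let $D(t)$ be the set of vertices of $G$ that are descendants of a node $t$.
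The sources of $H_t$ are $\beta(v)$, where $v$ is $t$ itself if $t$ is a
vertex, and the parent of $t$ if $t$ is an edge. Let $c$ be the class of
$\val(t)$, let $r$ be the index of $v$ in $\beta(v)$, and let $F$ be the set
of indices of the elements of $(\beta(v)\cap D(t))\setminus\{v\}$. Put
$N(t)=u_{c,r,F}$ if $t$ is a vertex and $N(t)=w_{c,r,F}$ if $t$ is an edge,
and label the nonterminal edges accordingly. All rules $N(t)\to H_t$ are
consistent, by the definition of $\val$. At the root of $T$ we have
$D(t)=V_G$ and $\widehat{\val(t)}=G$, so its nonterminal is an axiom.

At a vertex $v$, the nonterminals of $v$ and of its children $e$ have the same
root, and the sets $D(e)$ partition $D(v)\setminus\{v\}$. So $N(v)\to H_v$ has
form~C and is therefore an expansion.

At an edge $e$, the roots $v_0,\ldots,v_m$ are distinct and attached to $e$.
In particular, $H_e$ has at most $\alpha k$ vertices. Let $x$ be one of them,
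so that $x$ lies in the bag of some neighbour of $e$. By $(\dagger)$, it also
lies in the bag of the neighbour through which the path from $e$ to $x$
passes. This has two consequences. First, if $x\notin D(e)$ then
$x\in\beta(v_0)$. So $V_{H_e}\cap D(e)$ consists of all internal vertices of
$H_e$ and of the sources indexed by $\fut(N(e))$. Second, if $x\in D(v_i)$
with $i\geq1$, then $x\in\beta(v_i)$. So
\[
V_{H_e}\cap D(e)=\biguplus_{i=1}^m\big(\beta(v_i)\cap D(v_i)\big).
\]
The root and future-root positions of $f_i$ list $\beta(v_i)\cap D(v_i)$
without repetition. This is the bijection required in~A, so $N(e)\to H_e$ is a
rule of $\Gamma$. Thus $T$ is a parse tree, and $G\in\cL(\Gamma)$.
\end{proofE}

We obtain the main theorem of~\cite{CIZ24}, which is the equivalence of the
first two items below.

\begin{corollary}\label{cor:main}
For a language $\cL$ of graphs of type $0$, the following are equivalent:
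\begin{compactenum}
\item $\cL$ is tree-verifiable;
\item $\cL$ is \cmso-definable and has bounded embeddable tree-width;
\item $\cL$ is recognizable and has bounded embeddable tree-width.
\end{compactenum}
\end{corollary}

Indeed, Theorem~\ref{thm:definable} and Proposition~\ref{prop:bounded} give
$(1)\Rightarrow(2)$, Theorem~\ref{thm:courcelle} gives $(2)\Rightarrow(3)$,
and Theorem~\ref{thm:complete} gives $(3)\Rightarrow(1)$.

\section{Comparison with the Original Proof}
\label{sec:comparison}

Both proofs rely on Theorem~\ref{thm:courcelle}. They differ in the following
respects.

\paragraph{Normal form.}
In~\cite{CIZ24}, Schur's theorem on sums of integers is used to transform the
grammar so that each pair $(u,w)$ has at most one rule of form~B. Our formula
guesses which rule of form~B produced each child. It can then count separately
for each rule, and the grammar is left unchanged.

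\paragraph{Definability.}
The formula of~\cite{CIZ24} describes the language of each nonterminal outside
$\cW$. It has nine conjuncts and uses an auxiliary formula with six more. Its
correctness is proved by one induction on derivations and another on spanning
trees, in which the subgraphs and their sources must be reconstructed. Here
the formula guesses a parse tree, whose value is known in advance to have the
right vertices and edges (Lemma~\ref{lem:home}). Only the attachments have to
be compared.

\paragraph{Width and completeness.}
For these two steps, \cite{CIZ24} introduces pointed and non-pointed
decompositions of graphs with sources. They serve as induction hypotheses for
the bound on the width, for a grammar generating all graphs of a given width,
and for the refinement of that grammar by a congruence. We do not need them.
The bags are read off the wires, and completeness uses one grammar, whose
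rules are checked at each node separately.

\medskip
Finally, we show that the reading of condition~A adopted in
Definition~\ref{def:tv} is necessary. This example is not used in the proofs.

\begin{example}\label{ex:repeat}
Let $\cW=\{w,y\}$, let all roots be $1$, and let $\fut(u)=\fut(w)=\{2,3\}$ and
$\fut(z)=\fut(y)=\emptyset$. Consider the grammar
\begin{gather*}
\to u,\qquad u\to w,\qquad z\to y,\qquad y\to b(1),\\
w\to a(1,2,3)\,z(2)\,z(3),\qquad w\to a(1,x,3)\,u(x,2,2)\,z(3).
\end{gather*}
The last rule would satisfy~A if the root and future roots of $u(x,2,2)$ were
collected into the set $\{x,2\}$. Each generated graph has exactly one more
$b$-edge than it has $a$-edges, and a single vertex can carry arbitrarily many
$b$-edges. Let $B_n$ be the graph with one vertex, which is a source, and $n$
edges labelled $b$. A congruence recognizing the language would satisfy
$B_n\cong B_{n'}$ for some $n<n'$. Replacing $B_n$ by $B_{n'}$ in a generated
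graph would then give a member of the language with too many $b$-edges. By
Theorem~\ref{thm:courcelle}, the language is not \cmso-definable.
\end{example}

\section{Conclusions}

We gave a short proof that the tree-verifiable languages are the
\cmso-definable languages of bounded embeddable tree-width. The conditions on
future roots ensure that each vertex becomes a root exactly once, which makes
a parse tree an embeddable decomposition of its value. In the other direction,
a decomposition determines the future roots of a node: they are the sources
that lie below it. Counting enters the defining sentence only through the
rules of form~B, so a grammar whose exponents are all one generates an
\mso-definable language.

\appendix
\section{Proofs}
\printProofs

\end{document}
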